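\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\htop}{h_{top}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Canonical heights as entropies of compact systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Everest and Ward expressed the canonical height of a rational
point on an elliptic curve as the entropy, at an exponential rate, of a
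sequence of transformations of a non-compact space. Here it is shown to
be the ordinary topological entropy of a single homeomorphism of a compact
bundle of solenoids, induced by a translation on a semiabelian variety.
The construction applies to every point of every abelian variety over a
number field, whatever its reduction. A companion system has the local
heights as its exponents and satisfies a form of Yuzvinskii's formula.
Similar systems realize the canonical heights of all polarized morphisms.

It has been conjectured that the elliptic division polynomials count the
periodic points of a $\Z^2$-action whose entropy is twice the height.
This is shown to fail for every non-torsion point, and the size of the
failure is determined: an error $O(n)$ in the $n$th count can be achieved,
and an error $o(n)$ cannot.
\end{abstract}

\maketitle

\section{Introduction}

Multiplication by a rational number $a/b\ne0,\pm1$, in lowest terms, is an
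automorphism of a solenoid. Its topological entropy is the height
$\log\max\{|a|,|b|\}$, and it has $|a^n-b^n|$ points of period $n$. Lind
and Ward \cite{LW} showed that the entropy is a sum of local
contributions, each of which is a local height. One would like a system
of the same kind for a point $Q$ on an elliptic curve $E$ over $\Q$. Its
entropy should be given by the canonical height $\hat h(Q)$, and its
periodic points by the numbers
\[
q_n=|b^{n^2-1}\psi_n(a/b)|,
\]
where now $x(Q)=a/b$, and $\psi_n$ is the division polynomial of degree
$n^2-1$.

Two constructions come closest. D'Ambros, Everest, Miles and Ward
\cite{DEMW} found a map of a compact space with entropy $2\hat h(Q)$, and
listed four drawbacks. The map is discontinuous; its archimedean component
is a $\beta$-transformation whose slope is defined using the local height;
positivity assumptions on the local heights are needed; and the periodic
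points are counted only asymptotically, by a real division polynomial.
They conjectured that there is always a continuous $\Z^2$-action on a
compact space, of entropy $2\hat h(Q)$, in which $(n\Z)^2$ fixes exactly
$q_n$ points.

Einsiedler, Everest and Ward \cite{EEW} gave a purely arithmetic
construction by changing the notion of a dynamical system. They attach to
$Q$ a sequence $\mathbf U=(U_n)$ of transformations of the adeles, and
measure entropy at the rate $4^n$. Their main theorem states that this
entropy is $\hat h(Q)$ if $Q$ has everywhere non-singular reduction, and
that in general $\hat h(Q)$ is the entropy of a quotient of $\mathbf U$.
They prove a similar result for polynomial maps of the line, and ask about
other morphisms. They also show that entropy at such a rate vanishes on
every compact space, and take this as a reason to give up compactness.

This paper has three aims. The first is to return to a single
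transformation, a compact space and the classical entropy, while keeping
the construction arithmetic. The height is the diagonal of a bilinear
pairing, and the growth becomes linear once one variable is fixed. By
Bloch's description of the pairing \cite{Bloch}, fixing that variable
amounts to choosing an extension of the curve by $\Gm$.

\medskip
\noindent{\bf Theorem} (see Sections \ref{translation} and \ref{local})
{\it Let $A$ be an abelian variety over a number field $K$, let $\hat h$
be the canonical height of a symmetric ample line bundle, and let
$Q\in A(K)$. Translation by a lift of $Q$, on the extension of $A$ by
$\Gm$ determined by $Q$, induces homeomorphisms $T$ and $T'$ of two
compact bundles of solenoids with the following properties.

\noindent1. $\htop(T)=\hat h(Q)$, with no condition on the reduction of
$Q$.

\noindent2. The local heights $\lambda_v$ of the lift are exponents of
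$T'$, and $\htop(T')=\sum_v\max\{\lambda_v,0\}$.

\noindent If $K=\Q$, the same method gives a real-analytic diffeomorphism
of a compact manifold of dimension $\dim A+3$ with entropy $\hat h(Q)$.}
\medskip

Every non-negative number is the entropy of some homeomorphism, so the
content lies in the form of the maps. The definitions of $T$ and $T'$ use
an algebraic group, a rational point on it, and the absolute values of
$K$; no canonical height, local or global, enters them. This removes the
first three drawbacks listed in \cite{DEMW}. For an elliptic curve over
$\Q$ and a suitable lift, $T'$ has the entropy of $\mathbf U$, and $T$ has
the entropy of its quotient.

The second aim is to treat morphisms, where there is no group law. Its
place is taken by an adding machine. A morphism $f:V\to V$ of a projective
variety is {\sl polarized} if $f^*L\cong L^{\otimes d}$ with $L$ ample and
$d\ge2$. Every morphism of $\mathbb P^N$ of degree at least two is of this
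kind.

\medskip
\noindent{\bf Theorem} (see Section \ref{morphisms})
{\it Let $f:V\to V$ be a polarized morphism over a number field $K$, and
let $Q\in V(K)$. The orbit of a lift of $Q$ generates homeomorphisms $T$
and $T'$ of compact bundles of solenoids with the following properties.

\noindent1. $\htop(T)=\hat h_f(Q)$.

\noindent2. The local canonical heights $\lambda_{f,v}$ are exponents of
$T'$, and $\htop(T')=\sum_v\max\{\lambda_{f,v},0\}$.}
\medskip

The third aim concerns the remaining drawback. For an action of $\Z^r$,
write $\Per_n$ for the number of points fixed by $(n\Z)^r$. It is observed
in \cite{DEMW} and \cite{EEW} that, for a particular point, $(q_n)$ does
not count the periodic points of a single map. Silverman and Stephens
\cite{SS} proved that the absolute values of an unbounded non-singular
elliptic divisibility sequence never do so. Their argument rests on the
signs of the terms, and does not apply to the squares $q_n$. The next
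result disproves the conjecture of \cite{DEMW} for every non-torsion
point, and finds the best possible order of approximation.

\medskip
\noindent{\bf Theorem} (see Section \ref{periodic})
{\it Let $Q$ be a non-torsion rational point on an elliptic curve over
$\Q$.

\noindent1. No action of any $\Z^r$ on any set has $\Per_n=q_n+o(n)$.

\noindent2. There is a continuous $\Z^2$-action on a compact metric space
with entropy $2\hat h(Q)$ and with $0\le q_n-\Per_n<n$ for all large $n$.}
\medskip

The periodic orbits in the second part are adjoined by hand, and serve
only to show that the first part is sharp. The maps in the first two
theorems are built from automorphisms of solenoids, but we do not claim
that they are themselves group automorphisms.

\section{Background on entropy}

Let $T$ be a continuous map of a compact metric space $(X,d)$. A set is
$(n,\epsilon)${\sl-separated} if any two of its points $x\ne y$ have
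$d(T^jx,T^jy)>\epsilon$ for some $j$ with $0\le j<n$. For compact
$Z\subset X$, let $s_n(\epsilon,Z)$ be the largest cardinality of such a
subset of $Z$, and put
\[
h(T,Z)=\lim_{\epsilon\searrow0}\limsup_{n\to\infty}
\frac1n\log s_n(\epsilon,Z),\qquad \htop(T)=h(T,X).
\]
For a $\Z^2$-action, $j$ runs over the square $[0,n)^2$ and one divides by
$n^2$. A translation on a compact metrizable group is an isometry for an
invariant metric, so it has entropy zero.

\begin{lemma}[{Bowen \cite[Theorem 17]{Bowen}}]\label{bowen}
Let $\pi:X\to B$ be a continuous surjection of compact metric spaces, with
$\pi T=R\pi$ for a continuous map $R$. Then
\[
\htop(T)\le\htop(R)+\sup_{b\in B}h(T,\pi^{-1}b).
\]
In particular, if $\htop(R)=0$ then
$\htop(T)=\sup_bh(T,\pi^{-1}b)$.
\end{lemma}

The following standard fact is needed only at the end of the paper.

\begin{lemma}\label{coinduce}
If $T$ is a homeomorphism of $X$, then the $\Z^2$-action on $X^{\Z}$
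generated by the shift and by $T$ acting in each coordinate has entropy
$\htop(T)$.
\end{lemma}

\begin{proof}
Use the metric $\sup_i2^{-|i|}d(x_i,y_i)$. Choosing the coordinates
$0,\dots,n-1$ from an $(n,\epsilon)$-separated set gives
$s_n(\epsilon,X)^n$ points that are $(n,\epsilon)$-separated for the
action. Conversely, suppose that $2^{-t}\operatorname{diam}X<\epsilon$.
Two points that are $(n,2\epsilon)$-separated for the action are
$(n,2\epsilon)$-separated for $T$ in one of the coordinates
$-t,\dots,n+t-1$. Approximating each of these coordinates by a point of a
maximal $(n,\epsilon)$-separated set shows that there are at most
$s_n(\epsilon,X)^{n+2t}$ such points.
\end{proof}

\section{Bundles of solenoids}\label{solenoids}

For a place $v$ of a number field $k$, let $|\cdot|_v$ be the module of
$k_v$, so that multiplication by $t$ scales Haar measure by $|t|_v$. For
real $t$, write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$.

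Let $\Sigma$ be a finite set of places containing the infinite ones. The
ring $\OO_\Sigma$ of $\Sigma$-integers is discrete and cocompact in
$k_\Sigma=\prod_{v\in\Sigma}k_v$, and its units act by automorphisms on
the solenoid $Y=k_\Sigma/\OO_\Sigma$. Let $\Gamma$ be a torsion-free
subgroup of $\OO_\Sigma^*$. The map
$\Log\gamma=(\log|\gamma|_v)_{v\in\Sigma}$ embeds $\Gamma$ as a lattice
in a subspace $W$ of $\R^\Sigma$. If $\Gamma$ has finite index then, by
Dirichlet's theorem, $W$ is the hyperplane on which the coordinates sum to
zero.

\begin{definition}
A {\sl $\Gamma$-system} is a locally compact, second countable Hausdorff
space $M$ with an action of $\Gamma$ by homeomorphisms, a homeomorphism
$\tau$ commuting with $\Gamma$, and a continuous proper map
$\Lambda:M\to W$ satisfying
\[
\Lambda(\gamma m)=\Lambda(m)+\Log\gamma.
\]
It has {\sl exponents} $\chi=(\chi_v)\in W$ if
$\Lambda(\tau^nm)/n\to\chi$ for every $m\in M$.
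\end{definition}

The existence of $\Lambda$ forces the action of $\Gamma$ to be free and
properly discontinuous. If $C$ is the inverse image of a closed
fundamental parallelepiped for $\Log\Gamma$, then $C$ is compact and
$\Gamma C=M$. Let $X$ be the quotient of $M\times Y$ by the relations
\[
[\gamma m,y]=[m,\gamma y]\qquad(\gamma\in\Gamma).
\]
It is Hausdorff and is a continuous image of $C\times Y$, so it is compact
and metrizable. It is a bundle over $M/\Gamma$ with fibre $Y$, and it
carries the {\sl induced homeomorphism}
\[
T[m,y]=[\tau m,y].
\]
Notice that $\Lambda$ plays no part in the definition of $X$ or $T$.

\begin{example}
If $M=\Gamma$ and $\tau$ is multiplication by $\gamma$, then $X=Y$ and $T$
is the automorphism $y\mapsto\gamma y$. The exponents are
$\log|\gamma|_v$, and the next theorem is Yuzvinskii's formula in the form
given by Lind and Ward. The proof adapts their covering argument
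\cite{LW}.
\end{example}

\begin{theorem}\label{yuz}
Suppose that a $\Gamma$-system has exponents $\chi$, and that $\tau$
induces a map of entropy zero on $M/\Gamma$. Then
\[
\htop(T)=\sum_{v\in\Sigma}\chi_v^+.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{bowen}, it is enough to show that each fibre
$Z=\{[m,y]\mid y\in Y\}$, with $m\in C$, has $h(T,Z)=\sum\chi_v^+$. Write
$\tau^nm=\gamma_nc_n$ with $c_n\in C$, $\gamma_n\in\Gamma$ and
$\gamma_0=1$. Then
\[
T^n[m,y]=[c_n,\gamma_ny],\qquad \tfrac1n\Log\gamma_n\to\chi.
\]
Since $\tau c_n=(\gamma_{n+1}/\gamma_n)c_{n+1}$, the ratios
$\gamma_{n+1}/\gamma_n$ lie in the finite set of those $\gamma$ for which
$\gamma C$ meets $\tau C$.

For $x\in k_\Sigma$ let $\|x\|=\max_v|x_v|_v$, taking square roots at the
complex places, and give $Y$ the quotient metric $d_Y$. The map
$C\times Y\to X$ is continuous, and is injective on each $\{c\}\times Y$.
By compactness, the maps $y\mapsto[c,y]$ for $c\in C$ are uniformly
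equicontinuous, and so are their inverses. Hence $h(T,Z)$ may be computed
from sets that are $\epsilon$-separated in the metrics
\[
d_n(y,y')=\max_{0\le j<n}d_Y(\gamma_jy,\gamma_jy').
\]
These metrics are translation invariant. Let $D_n(\epsilon)$ be the open
$d_n$-ball about $0$, and $\mu$ the Haar probability measure on $Y$. A
maximal $\epsilon$-separated set has cardinality between
$\mu(D_n(2\epsilon))^{-1}$ and $\mu(D_n(\epsilon/2))^{-1}$, so
\begin{equation}\label{volume}
h(T,Z)=\lim_{\epsilon\searrow0}\limsup_{n\to\infty}
-\frac1n\log\mu(D_n(\epsilon)).
\end{equation}

Choose $\kappa\ge1$ with $\|\gamma_{j+1}x\|\le\kappa\|\gamma_jx\|$ for all
$j$ and $x$. Take $\epsilon$ so small that every non-zero
$u\in\OO_\Sigma$ has $\|u\|>(\kappa+1)\epsilon$. A point of
$D_n(\epsilon)$ has a unique lift $x$ with $\|x\|<\epsilon$. If
$\|\gamma_jx\|<\epsilon$ and $j+1<n$, then $\gamma_{j+1}x$ has norm less
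than $\kappa\epsilon$ and lies within $\epsilon$ of an element of
$\OO_\Sigma$, which must be $0$. By induction, $D_n(\epsilon)$ is the
one-to-one image of
\[
\{x\in k_\Sigma\mid \|\gamma_jx\|<\epsilon\text{ for }0\le j<n\}.
\]
This is a product of discs, one for each place, so
\[
\mu(D_n(\epsilon))=\mu(D_1(\epsilon))
\prod_{v\in\Sigma}\Bigl(\max_{0\le j<n}|\gamma_j|_v\Bigr)^{-1}.
\]
Finally $\frac1n\max_{0\le j<n}\log|\gamma_j|_v\to\chi_v^+$, and
\eqref{volume} gives the result.
\end{proof}

\begin{example}\label{dyadic}
The {\sl dyadic case} is $k=\Q$, $\Sigma=\{\infty,2\}$, $\Gamma=2^{\Z}$.
Here $W=\{(s,-s)\}$, which we identify with $\R$, so that $\Log2=\log2$.
A system as in Theorem \ref{yuz} with exponent $\chi\in\R$ has entropy
$|\chi|$.
\end{example}

\section{Background on heights and abelian varieties}\label{heights}

Let $A$ be an abelian variety over a number field $K$. Global heights are
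normalized to be independent of the field; see \cite[Chapters 2 and
9]{BG} for the facts used here. A $K$-point $\eta$ of the dual abelian
variety is an algebraically trivial line bundle on $A$. Its canonical
height $Q\mapsto\langle Q,\eta\rangle$ is the unique homomorphism
$A(K)\to\R$ at bounded distance from a Weil height for $\eta$. If $L$ is
symmetric and ample with canonical height $\hat h$, and
$\eta_Q=t_Q^*L\otimes L^{-1}$ where $t_Q$ is translation by $Q$, then
\begin{equation}\label{diagonal}
\langle Q,\eta_Q\rangle=2\hat h(Q).
\end{equation}
On an elliptic curve we take $L=\OO((0))$, which gives the height $\hat h$
of \cite{DEMW} and \cite{EEW}.

Fix a finite set $\Sigma$ of places of $K$, containing the infinite places
and those of bad reduction for $A$, such that $\OO_\Sigma$ is a principal
ideal domain. By the Weil--Barsotti formula \cite[III.18]{Oort}, the
complement $G$ of the zero section in $\eta^{-1}$ is a commutative
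algebraic group, and it forms an extension
\[
1\longrightarrow\Gm\longrightarrow G\longrightarrow A\longrightarrow0
\]
of group schemes over $\OO_\Sigma$. We write $G$ multiplicatively. Line
bundles over a principal ideal domain are trivial, so
\begin{equation}\label{lifts}
G(\OO_\Sigma)/\OO_\Sigma^*=A(K),\qquad G(K_v)/K_v^*=A(K_v).
\end{equation}
The next lemma is Bloch's construction of the height pairing
\cite{Bloch}. We recall the proof.

\begin{lemma}\label{bloch}
For each place $v$, the function $\log|\cdot|_v$ on $K_v^*$ extends
uniquely to a continuous homomorphism $\rho_v:G(K_v)\to\R$, and $\rho_v$
is proper. If $g\in G(\OO_\Sigma)$ lies above $Q\in A(K)$, then
$\rho_v(g)=0$ for $v\notin\Sigma$, and
\[
\sum_{v\in\Sigma}\rho_v(g)=[K:\Q]\,\langle Q,\eta\rangle.
\]
\end{lemma}

\begin{proof}
A continuous real character of a closed subgroup of a locally compact
abelian group extends to the whole group. The extension is unique and
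proper because $A(K_v)$ is compact and $\log|\cdot|_v$ is proper on
$K_v^*$. Thus $\exp\rho_v$ is a continuous norm on the fibres of
$\eta^{-1}$ over $A(K_v)$. For $v\notin\Sigma$ the homomorphism $\rho_v$
vanishes on the compact group of $v$-integral points, so this is the norm
given by the integral model. It follows that
$Q\mapsto[K:\Q]^{-1}\sum_v\rho_v(g)$, which is well defined by the product
formula, is at bounded distance on $A(K)$ from a Weil height for $\eta$.
It is a homomorphism, so it is the canonical height.
\end{proof}

\section{Translation on abelian varieties}\label{translation}

Put $G_\Sigma=\prod_{v\in\Sigma}G(K_v)$ and
\[
K_\Sigma^1=\Bigl\{t\in K_\Sigma^*\Bigm|\prod_{v\in\Sigma}|t_v|_v=1\Bigr\},
\qquad M=G_\Sigma/K_\Sigma^1.
\]
The group $M$ is an extension of the compact group
$\prod_{v\in\Sigma}A(K_v)$ by $K_\Sigma^*/K_\Sigma^1\cong\R$. The product
formula gives $\OO_\Sigma^*\subset K_\Sigma^1$, so by \eqref{lifts} the
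Mordell--Weil group $A(K)$ acts on $M$ by translations.

We use the dyadic solenoid of Example \ref{dyadic}. Let the generator $2$
of $\Gamma$ act on $M$ as translation by the element of $K_\Sigma^*$ whose
components are $4$ at the infinite places and $1$ at the others. (The
square compensates for the factor $2$ in \eqref{diagonal}.) Let $X_\eta$
be the resulting bundle, and $T_Q$ the homeomorphism of $X_\eta$ induced
by $Q\in A(K)$.

\begin{theorem}\label{main}
The space $X_\eta$ is compact and metrizable, the maps $T_Q$ form an
action of $A(K)$ on it, and
\[
\htop(T_Q)=\tfrac12|\langle Q,\eta\rangle|\qquad\text{for all }Q\in A(K).
\]
In particular, $\htop(T_Q)=\hat h(Q)$ when $\eta=\eta_Q$.
\end{theorem}

\begin{proof}
The homomorphism
\[
\Lambda(m)=\frac1{2[K:\Q]}\sum_{v\in\Sigma}\rho_v(m_v)
\]
is well defined on $M$. It is proper, since it restricts to an isomorphism
from the cocompact subgroup $K_\Sigma^*/K_\Sigma^1$ onto $\R$. As
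$\sum_{v|\infty}\log|4|_v=2[K:\Q]\log2$, the generator of $\Gamma$ adds
$\log2$ to $\Lambda$. So translation by $Q$ makes $M$ a $\Gamma$-system,
and its exponent is $\frac12\langle Q,\eta\rangle$ by Lemma \ref{bloch}.
The map on $M/\Gamma$ is a translation of a compact group. Now apply
Theorem \ref{yuz} and \eqref{diagonal}.
\end{proof}

\begin{remark}
The functions $\rho_v$ appear only in the proof. Once they are known, they
split $M$, and identify $T_Q$ with the product of a rotation and a time-$t$
map of the suspension flow over the dyadic solenoid. Theorem \ref{main}
may therefore also be read as a combination of Bloch's theorem with
Abramov's formula for the entropy of a flow \cite{Abramov}.
\end{remark}

\begin{corollary}\label{smooth}
Let $K=\Q$ and $\eta=\eta_Q$. Translation by a real algebraic point of $G$
above $Q$ induces a real-analytic diffeomorphism, of entropy $\hat h(Q)$,
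of a compact manifold of dimension $\dim A+3$.
\end{corollary}

\begin{proof}
Let $g\in G(\OO_\Sigma)$ lie above $Q$. For a finite prime $p$ the kernel
of $\rho_p$ is open and $A(\Q_p)$ is compact, so $\Z\log p$ has finite
index in the image of $\rho_p$. Thus $e^{\rho_p(g)}$ is a rational power
of $p$, and
\[
g'=g\prod_{p<\infty}e^{\rho_p(g)}\in G(\R)
\]
is algebraic. Lemma \ref{bloch} gives $\rho_\infty(g')=2\hat h(Q)$.

In Section \ref{solenoids} take $k=\Q(\sqrt5)$ with its two infinite
places, so that $Y$ is a $2$-torus, and let $\Gamma$ be generated by
$\gamma=(3+\sqrt5)/2$. Let $\gamma$ act on the Lie group $M=G(\R)$ as
translation by $\gamma^2\in\R^*$, let $\tau$ be translation by $g'$, and
put $\Lambda=\frac12(\rho_\infty,-\rho_\infty)$. The exponents are
$\pm\hat h(Q)$, and Theorem \ref{yuz} applies.
\end{proof}

\section{Local heights and singular reduction}\label{local}

Dividing by $K_\Sigma^1$ merges the places. To keep them apart, take
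$\eta=\eta_Q$, choose $g\in G(\OO_\Sigma)$ above $Q$, and call
$\lambda_v(g)=\frac12\rho_v(g)$ the {\sl local heights} of $g$. Their sum
is $[K:\Q]\hat h(Q)$.

Choose an auxiliary place $w\notin\Sigma$, put $\Sigma'=\Sigma\cup\{w\}$,
and let $\Gamma$ be a torsion-free subgroup of finite index in
$\OO_{\Sigma'}^*$. Let $\gamma\in\Gamma$ act on $G_\Sigma$ as translation
by $\gamma^2$. Translation by $g$ then induces a homeomorphism $T'_g$ of a
bundle over $G_\Sigma/\Gamma$ with fibre $K_{\Sigma'}/\OO_{\Sigma'}$.

\begin{theorem}\label{localtheorem}
This bundle is compact and metrizable, and the following hold.

\noindent1. The exponent of $T'_g$ at each $v\in\Sigma$ is $\lambda_v(g)$,
and
\[
\htop(T'_g)=\sum_v\lambda_v(g)^+=[K:\Q]\hat h(Q)+\sum_v\lambda_v(g)^-.
\]

\noindent2. For all but finitely many $Q\in A(K)$, the lift $g$ can be
chosen with every $\lambda_v(g)\ge0$, and then
$\htop(T'_g)=[K:\Q]\hat h(Q)$.
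\end{theorem}

\begin{proof}
Define $\Lambda:G_\Sigma\to W$ by giving $\Lambda(m)$ the coordinate
$\frac12\rho_v(m_v)$ at $v\in\Sigma$, and minus the sum of these at $w$.
It is proper by Lemma \ref{bloch}, and equivariant by the product formula.
The exponents are $\lambda_v(g)$ for $v\in\Sigma$, and
$-[K:\Q]\hat h(Q)\le0$ at $w$. The base map is a translation of a compact
group, so the first part follows from Theorem \ref{yuz}.

Multiplying $g$ by $u\in\OO_\Sigma^*$ adds $\frac12\log|u|_v$ to
$\lambda_v(g)$. By Dirichlet's theorem, $u$ can be chosen to bring every
$\lambda_v(g)$, $v\in\Sigma$, within a constant of their mean
$[K:\Q]\hat h(Q)/|\Sigma|$. The constant depends only on $K$ and $\Sigma$,
and only finitely many points of $A(K)$ have height below a given bound.
\end{proof}

Now let $E$ be given by a Weierstrass equation over $\Z$. Normalize the
local canonical heights $\lambda_p$, $p\le\infty$, as in
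\cite[Section 4]{EEW}. Thus $\lambda_p$ is continuous away from $0$, the
difference $\lambda_p-\frac12\log|x|_p$ is bounded near $0$, and
\begin{equation}\label{parallelogram}
\lambda_p(R+Q)+\lambda_p(R-Q)
=2\lambda_p(R)+2\lambda_p(Q)-\log|x(R)-x(Q)|_p.
\end{equation}
For $Q\ne0$ in $E(\Q)$, the bundle $\eta_Q^{-1}$ has a rational section
$s$ with divisor $(Q)-(0)$, which provides birational coordinates
$(R,t)\mapsto t\,s(R)$ on $G$.

\begin{lemma}\label{explicit}
There is a point $g\in G(\Q)$ above $Q$ for which translation is given by
\[
(R,t)\longmapsto\bigl(R+Q,\ (x(R)-x(Q))\,t\bigr).
\]
It satisfies $\frac12\rho_p(g)=\lambda_p(Q)$ for all $p\le\infty$.
\end{lemma}

\begin{proof}
For any rational lift $g$, the ratio $g\,s(R)/s(R+Q)$ is a rational
function of $R$ with divisor $(Q)+(-Q)-2(0)$. After scaling $g$ it is
$x(R)-x(Q)$. The function
\[
N(R)=\rho_p(s(R))+\lambda_p(R-Q)-\lambda_p(R)
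\]
is bounded on $E(\Q_p)\setminus\{0,Q\}$, because its logarithmic
singularities cancel. Applying $\rho_p$ to the identity
$g\,s(R)=(x(R)-x(Q))\,s(R+Q)$ and using \eqref{parallelogram} gives
\[
\rho_p(g)-2\lambda_p(Q)=N(R+Q)-N(R).
\]
Sum this along an orbit $R,R+Q,R+2Q,\dots$ with $R\notin\Z Q$. The right
side stays bounded, so the left side is zero.
\end{proof}

Write $x(Q)=a/b$ in lowest terms with $b>0$, and enlarge $\Sigma$ so that
$g$ and $bg$ lie in $G(\OO_\Sigma)$. Let $S$ be the set of primes at which
$Q$ has singular reduction.

\begin{corollary}\label{singular}
With this notation, $\htop(T'_g)=\sum_{p\le\infty}\lambda_p(Q)^+$, and
\[
\htop(T'_{bg})=\lambda_\infty(Q)+\tfrac12\log b
=\htop(T_Q)-\sum_{p\in S}\lambda_p(Q).
\]
\end{corollary}

\begin{proof}
The first formula follows from Theorem \ref{localtheorem} and Lemma
\ref{explicit}. For a finite prime $p\notin S$ we have
$\lambda_p(Q)=-\frac12\log|b|_p$, while for $p\in S$ we have $p\nmid b$
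and $\lambda_p(Q)\le0$ (see \cite[Sections 4 and 6]{EEW}). So the finite
local heights of $bg$ are $\lambda_p(Q)$ on $S$ and zero elsewhere. The
remaining one is
$\lambda_\infty(Q)+\frac12\log b=\hat h(Q)-\sum_{p\in S}\lambda_p(Q)\ge0$.
\end{proof}

The three sequential entropies in \cite[Section 6]{EEW}, those of
$\mathbf U$, of its quotient, and of its restriction to the singular
primes, are therefore $\htop(T'_{bg})$, $\htop(T_Q)$ and their difference.

\section{Morphisms}\label{morphisms}

Let $f:V\to V$ be a morphism of a projective variety over $K$, with
$f^*L\cong L^{\otimes d}$, $L$ ample and $d\ge2$. The isomorphism lifts
$f$ to a map $F$ of the total space of $L^{-1}$, homogeneous of degree $d$
on the fibres. Choose continuous norms $\|\cdot\|_v$ on $L^{-1}$, scaling
by $|\cdot|_v$ and given by an integral model for almost all $v$. On
$\mathbb P^N$, for instance, $F$ is a tuple of forms defining $f$, and one
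may use maximum norms. The expression
\[
\delta_v=\log\|Fy\|_v-d\log\|y\|_v
\]
is a continuous function on $V(K_v)$, and is zero for almost all $v$. For
a non-zero $K$-rational vector $x$ above $Q\in V(K)$, the local canonical
heights are
\begin{equation}\label{series}
\lambda_{f,v}(x)=\lim_{n\to\infty}\frac{\log\|F^nx\|_v}{d^n}
=\log\|x\|_v+\sum_{k\ge0}\frac{\delta_v(f^kQ)}{d^{k+1}}.
\end{equation}
Their sum is $[K:\Q]\hat h_f(Q)\ge0$, where $\hat h_f$ is the canonical
height of Call and Silverman \cite{CS}. Let $\Sigma$ be a finite set of
places, containing the infinite ones, outside which $\delta_v=0$ and
$\|x\|_v=1$. Put $V_\Sigma=\prod_{v\in\Sigma}V(K_v)$.

To turn \eqref{series} into an ergodic average we use a Toeplitz sequence,
in the sense of Jacobs and Keane \cite{JK}, over the compact alphabet
$V_\Sigma$. It comes from the substitution $y\mapsto f(y)\,Q\cdots Q$ of
length $d$. Let $\Z_d=\varprojlim\Z/d^k\Z$, and for non-zero
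$\omega\in\Z_d$ let $\nu(\omega)$ be the largest $k$ with
$\omega\in d^k\Z_d$. Define
\[
\Omega=\bigl\{(\omega,\xi)\in\Z_d\times V_\Sigma^{\Z}\bigm|
\xi_j=f^{\nu(\omega+j)}Q\text{ whenever }\omega+j\ne0\bigr\}.
\]
This set is compact, since $\nu$ is locally constant away from $0$. Let
$\sigma$ be the homeomorphism of $\Omega$ that adds $1$ to $\omega$ and
shifts $\xi$ to the left, and put
\[
c_v(\omega,\xi)=\log\|x\|_v+\frac{\delta_v(\xi_0)}{d-1}
\qquad(v\in\Sigma).
\]

\begin{lemma}\label{toeplitz}
The map $\sigma$ has entropy zero, and
$\frac1N\sum_{j=0}^{N-1}c_v\circ\sigma^j\to\lambda_{f,v}(x)$ uniformly on
$\Omega$.
\end{lemma}

\begin{proof}
The points in a fibre of $\Omega\to\Z_d$ agree outside a single coordinate
$\xi_j$. So the diameter of the image of the fibre under $\sigma^n$ tends
to zero, and Lemma \ref{bowen} gives $\htop(\sigma)=0$.

As $j$ runs through $d^n$ consecutive integers, $\omega+j$ runs through
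the residues modulo $d^n$. For each $k<n$, exactly $(d-1)d^{n-k-1}$ of
them have $\nu=k$, and one residue is left over. The sum of
$c_v\circ\sigma^j$ over such a block is therefore
\[
d^n\log\|x\|_v+\sum_{k<n}d^{n-k-1}\delta_v(f^kQ)+O(1)
=d^n\lambda_{f,v}(x)+O(1),
\]
with constants depending only on $\sup|\delta_v|$. Cut $[0,N)$ into blocks
of length $d^n$ and a remainder. Let $N\to\infty$, and then let
$n\to\infty$.
\end{proof}

Given $\Gamma$ and $W$ as in Section \ref{solenoids}, and a continuous map
$c:\Omega\to W$, there is a $\Gamma$-system
\[
M=\Omega\times W,\qquad\tau(z,s)=(\sigma z,s+c(z)),\qquad\Lambda(z,s)=s,
\]
in which $\Gamma$ translates the second coordinate through $\Log$. Let $T$
be the induced homeomorphism in the dyadic case, with
$c=[K:\Q]^{-1}\sum_{v\in\Sigma}c_v$. Let $T'$ be the induced
homeomorphism for $\Sigma'=\Sigma\cup\{w\}$ and $\Gamma$ as in Section
\ref{local}, where $c$ has coordinates $c_v$ at $v\in\Sigma$ and
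$-\sum c_v$ at $w$.

\begin{theorem}\label{morphic}
For every polarized morphism $f$ and every $Q\in V(K)$,

\noindent1. $\htop(T)=\hat h_f(Q)$;

\noindent2. the exponent of $T'$ at $v\in\Sigma$ is $\lambda_{f,v}(x)$,
and
\[
\htop(T')=\sum_v\lambda_{f,v}(x)^+
=[K:\Q]\hat h_f(Q)+\sum_v\lambda_{f,v}(x)^-.
\]
\end{theorem}

\begin{proof}
In both cases $M/\Gamma$ is the product of $\Omega$ with a torus, and
$\tau$ maps the fibres over $\Omega$ to one another by translations. It
has entropy zero by Lemmas \ref{bowen} and \ref{toeplitz}. Lemma
\ref{toeplitz} also gives the exponents, the one at $w$ being
$-[K:\Q]\hat h_f(Q)\le0$. Apply Theorem \ref{yuz}.
\end{proof}

\begin{example}
Let $f$ be a polynomial of degree $d$ over $\Q$, with
$F(X,Z)=(Z^df(X/Z),Z^d)$ and $x=(q,1)$. Then
$\lambda_{f,p}(x)=\lim d^{-n}\log^+|f^n(q)|_p$ is non-negative for every
$p$, so $\htop(T')=\hat h_f(q)$. This is the local-to-global formula of
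\cite[Section 7]{EEW}, now for one homeomorphism of a compact space. For
other morphisms some local heights may be negative, and they contribute to
$\htop(T')$ just as the singular primes do in Corollary \ref{singular}.
\end{example}

\section{Periodic points and division polynomials}\label{periodic}

Let $E$ be given by a Weierstrass equation over $\Z$, and let $Q\in E(\Q)$
be a non-torsion point, with $x(Q)=a/b$ in lowest terms and $b>0$.

\begin{theorem}\label{obstruction}
Let $\Pi\in\Z[t]$ be non-constant. For every action of $\Z^r$, $r\ge1$, on
a set,
\[
\limsup_{n\to\infty}\frac{|\Per_n-\Pi(q_n)|}{n}>0.
\]
\end{theorem}

The case $\Pi(t)=t$ is the one stated in the introduction. The general
case shows that taking multiples or powers of $q_n$ does not help. The
proof compares $p$-adic limits along the indices $p^k$ and $2p^k$, for one
well-chosen prime $p$. The numbers $\Per_n$ have a single limit along each
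of these sequences, by the following form of a well-known congruence.

\begin{lemma}\label{dold}
If $\Per_n$ is finite and $p^k\mid n$, with $p$ prime and $k\ge1$, then
$\Per_n\equiv\Per_{n/p}\pmod{p^k}$.
\end{lemma}

\begin{proof}
The points fixed by $(n\Z)^r$ but not by $(\frac np\Z)^r$ form a union of
orbits. Each orbit is a copy of a finite quotient of $\Z^r$ whose exponent
divides $n$ but not $n/p$. So $p^k$ divides the exponent, and hence the
size of the orbit.
\end{proof}

Write $x(nR)=\theta_n(x)/\psi_n(x)$, where $x=x(R)$. Here
$\theta_n\in\Z[x]$ is monic of degree $n^2$, and $\psi_n\in\Z[x]$ has
leading term $n^2x^{n^2-1}$ and is the square of a polynomial in $x$ and
$y$ (see \cite[Exercise 3.7]{AEC}). The two polynomials are coprime, both
over $\Q$ and modulo every prime of good reduction, because the rational
function has degree $n^2$. Define
\[
F_n(X,Z)=\bigl(Z^{n^2}\theta_n(X/Z),\ Z^{n^2}\psi_n(X/Z)\bigr).
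\]
Then $F_m\circ F_n=F_{mn}$: both sides are pairs of coprime forms
representing the same rational function, and both fix $(1,0)$. Since
$\psi_n(a/b)$ is a rational square,
\begin{equation}\label{second}
\text{the second coordinate of $F_n(a,b)$ is $bq_n$.}
\end{equation}

\begin{lemma}\label{lattes}
The maps $F_n$ have the following properties.

\noindent1. There are a function $H$ on $\C^2\setminus\{0\}$ and a
constant $C$, depending only on the equation of $E$, such that
$\bigl|H(z)-\log\|z\|\bigr|\le\log C$ in the maximum norm, and
$H\circ F_n=n^2H$ for all $n$. In particular, if $F_n(z)=z$ for some
$n\ge2$, then $\|z\|\le C$.

\noindent2. Let $p$ be a prime of good reduction. If $y,y'\in\Z^2$ are
congruent modulo $p^j$, with $j\ge1$, then
$F_p(y)\equiv F_p(y')\pmod{p^{j+1}}$.
\end{lemma}

\begin{proof}
As $F_n$ vanishes only at the origin,
$\log\|F_nz\|=n^2\log\|z\|+O_n(1)$. By Tate's telescoping argument,
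$H(z)=\lim_k4^{-k}\log\|F_2^kz\|$ exists and is at bounded distance from
$\log\|z\|$. Since $F_n$ commutes with $F_2$, we get $H(F_nz)=n^2H(z)$. At
a non-zero fixed point of $F_n$, $n\ge2$, this forces $H(z)=0$.

Multiplication by $p$ is inseparable on the reduced curve, so
$\theta_p/\psi_p$ has derivative zero modulo $p$. By coprimality, both
$\theta_p$ and $\psi_p$ reduce to polynomials in $x^p$. Thus
$F_p(X,Z)=\Phi(X^p,Z^p)+p\Psi(X,Z)$ for integral polynomial maps $\Phi$
and $\Psi$, which gives the second part.
\end{proof}

The second part implies that $q_{mp^k}$ converges $p$-adically along
suitable arithmetic progressions of $k$. Limits of this kind were studied
by Silverman \cite{Spadic}, who proved their existence and algebraicity at
odd primes of ordinary reduction. What matters below is that the bound $C$
does not depend on $p$.

\begin{lemma}\label{prime}
There are arbitrarily large primes $\ell$ for which there is an odd prime
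$p$ of good reduction such that $p$ is a primitive root modulo $\ell$, and
$\ell$ divides the order of the reduction $\tilde Q\in E(\F_p)$.
\end{lemma}

\begin{proof}
Let $k$ be the field of complex multiplication if there is one, and $\Q$
otherwise. By \cite[Sections 4.2 and 4.5]{Serre}, for all large $\ell$ the
image of $\operatorname{Gal}(\bar k/k)$ on $E[\ell]$ is
$\operatorname{GL}_2(\F_\ell)$ in the absence of complex multiplication,
and is $(\operatorname{End}E/\ell)^*$ in its presence. In the second case
take $\ell$ split in $k$. In both cases the image contains all invertible
diagonal matrices in some basis. By the Mordell--Weil theorem we may also
assume that $\ell$ is odd and $Q\notin\ell E(k)$.

The Galois group acts on the affine plane $\{R\mid\ell R=Q\}$ over
$\F_\ell$ through a group $\mathcal G$ of affine maps with no common fixed
point. An element of $\mathcal G$ with linear part $-1$ has a unique fixed
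point, which we take as origin. Some element of $\mathcal G$ moves the
origin to a point $e\ne0$. Then $\mathcal G$ contains $z\mapsto-z$ and its
conjugate $z\mapsto2e-z$, and so it contains translation by $2e$. Order
the basis so that the first coordinate of $e$ is non-zero.

Let $\alpha$ be a primitive root modulo $\ell$, and choose
$s\in\mathcal G$ with linear part $\operatorname{diag}(1,\alpha)$. It acts
on the first coordinate by a translation. Composing with translation by
$2e$ if necessary, we may assume that this translation is non-zero, so
that $s$ has no fixed point. By Chebotarev's theorem there is a prime of
$k$ of degree one, above a good prime $p\nmid2\ell$, with Frobenius
conjugate to $s$. The Weil pairing gives $p\equiv\alpha\pmod\ell$.
Reduction is a Frobenius-equivariant bijection between the $\ell$-division
points of $Q$ and those of $\tilde Q$, so $\tilde Q\notin\ell E(\F_p)$.
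Hence $\ell$ divides the order of $\tilde Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $\Per_n=\Pi(q_n)+o(n)$. Then every $\Per_n$ is finite, since
$\Per_n\le\Per_{jn}$ for all $j\ge1$. With $C$ as in Lemma \ref{lattes},
put
\[
C_1=\max_{t\in\C,\ |t|\le C}|\Pi(t)|,\qquad\kappa=(2C_1+1)\deg\Pi.
\]
Choose $\ell$ and $p$ as in Lemma \ref{prime}, with $\ell-1>6\kappa^2$.
None of the points $p^k\tilde Q$, $k\ge0$, is zero. So by \eqref{second},
$p$ divides neither $b$ nor any $q_{p^k}$.

We claim that, for $m=1$ and for $m=2$, the numbers $q_{mp^k}$ with $k$
large lie in at most $\kappa$ residue classes modulo $p$.

Put $y_k=F_{mp^k}(a,b)$, so that $y_{k+1}=F_p(y_k)$. There are $k_0\ge0$
and $N\ge1$ with $y_{k_0+N}\equiv y_{k_0}\pmod p$. By Lemma \ref{lattes},
\begin{equation}\label{contraction}
y_{k+N}\equiv y_k\pmod{p^{k-k_0+1}}\qquad(k\ge k_0).
\end{equation}
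So for $k\ge k_0$ the limit $z_k=\lim_{j\to\infty}y_{k+jN}$ exists in
$\Z_p^2$. It depends only on $k$ modulo $N$, it is fixed by $F_{p^N}$, and
it is congruent to $y_k$ modulo $p$. Write its second coordinate as
$b\beta_k$. Then
\[
\beta_k=\lim_{j\to\infty}q_{mp^{k+jN}},\qquad
\beta_k\equiv q_{mp^k}\pmod p.
\]

Consider the integers $e_k=\Per_{mp^k}-\Pi(q_{mp^k})$. By Lemma \ref{dold}
and \eqref{contraction}, the difference $e_{k+N}-e_k$ is divisible by
$p^{k-k_0+1}$. By hypothesis it is $o(p^k)$, so it is zero for large $k$.
Lemma \ref{dold} also shows that $\Per_{mp^k}$ has a limit $P\in\Z_p$.
Passing to the limit along $k+jN$ gives
\[
\Pi(\beta_k)=P-e_k\qquad\text{for large }k.
\]
Thus the numbers $\Pi(\beta_k)$ differ from one another by rational
integers.

The coordinates of the finitely many $z_k$ generate a field that can be
embedded in $\C$. Their images are fixed points of $F_{p^N}$, so under
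this embedding $|\beta_k|\le C$ by Lemma \ref{lattes}, and
$|\Pi(\beta_k)|\le C_1$. Numbers in this disc that differ by integers take
at most $2C_1+1$ values. So there are at most $\kappa$ distinct $\beta_k$,
which proves the claim.

The identity $F_{2p^k}=F_2\circ F_{p^k}$ and \eqref{second} give
\[
bq_{2p^k}=(bq_{p^k})^4\,\psi_2\bigl(x(p^kQ)\bigr).
\]
By the claim, $\psi_2(x(p^k\tilde Q))$ takes at most $\kappa^2$ values for
large $k$. Since $\psi_2$ is a cubic modulo $p$, the points $p^k\tilde Q$
with $k$ large take at most $6\kappa^2$ values. On the other hand,
$p^k\tilde Q=p^{k'}\tilde Q$ implies $p^k\equiv p^{k'}\pmod\ell$, and so
$k\equiv k'\pmod{\ell-1}$. These points therefore take at least $\ell-1$
values, contradicting the choice of $\ell$.
\end{proof}

We finish by showing that the order $n$ in Theorem \ref{obstruction}
cannot be increased, even when the entropy is prescribed.

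\begin{theorem}\label{sharp}
There is a continuous $\Z^2$-action on a compact metric space with entropy
$2\hat h(Q)$, such that $0\le q_n-\Per_n<n$ for all large $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lattes}, $\log\|F_n(a,b)\|=n^2H(a,b)+O(1)$. These integer
vectors are distinct, and so unbounded, whence $H(a,b)>0$. By
\eqref{second},
\[
bq_n=\|F_n(a,b)\|/\max\{1,|x(nQ)|\},
\]
and $\log^+|x(nQ)|=o(n^2)$ by Siegel's theorem \cite[Theorem
IX.3.1]{AEC}. Therefore $\log q_n\sim n^2H(a,b)$, and
\begin{equation}\label{dominant}
q_n>\sum_{m\le n/2}q_m\qquad\text{for large }n.
\end{equation}
Define $a_1=1$ and, for $n\ge2$,
\[
a_n=\max\Bigl\{0,\Bigl\lfloor\frac1n
\Bigl(q_n-\sum_{m\mid n,\ m<n}ma_m\Bigr)\Bigr\rfloor\Bigr\}.
\]
Then $ma_m\le q_m$ for all $m$, so \eqref{dominant} gives
$0\le q_n-\sum_{m\mid n}ma_m<n$ for large $n$.

Take $a_n$ copies of $\Z/n\Z$ for each $n\ge2$, let $(i,j)\in\Z^2$ act on
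them by adding $i$, and form the one-point compactification of their
disjoint union. This action has $\Per_n=\sum_{m\mid n}ma_m$, the point at
infinity accounting for $m=1$. Its entropy is zero, because one generator
acts trivially.

Now apply Lemma \ref{coinduce} to $T_Q^2$, where $T_Q$ is the map of
Theorem \ref{main} with $\eta=\eta_Q$. This gives a $\Z^2$-action of
entropy $2\hat h(Q)$. It has no periodic points, since $T_Q$ covers
translation by the non-torsion point $Q$. The disjoint union of the two
actions has the required properties.
\end{proof}

\end{document}
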